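\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ee}{\mathrm e}

\title[Diophantine approximation by primes and the linear sieve]
{Diophantine approximation by primes:\\ Landau--Siegel zeros and the linear sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J20; Secondary 11N36, 11M20}

\begin{document}
\begin{abstract}
Leung and Sachpazis proved that if there are infinitely many Siegel zeros, then
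\[
\|\alpha p+\beta\|\leq p^{-1/3+\eps}
\]
has infinitely many prime solutions whenever $\alpha$ is an irrational of
finite type. We deduce this in one paragraph from the linear sieve and two
classical estimates, by sifting a residue class on which the exceptional
character equals $-1$. One additional weight gives their exponent $1/3+1/20$,
with no condition on the strength of the zeros. The recent theorem that Siegel
zeros do not exist is not used.
\end{abstract}
\maketitle

\section{Introduction}

Given an irrational $\alpha$ and a real $\beta$, one would like to know how
small $\|\alpha p+\beta\|$ can be made with $p$ prime. The bound
$p^{-\gamma+\eps}$ is attained infinitely often with $\gamma=1/5$ by work of
Vinogradov \cite{Vin}. Later exponents include Vaughan's $1/4$ \cite{Vau77},
Harman's $3/10$ and $7/22$ \cite{Har83,Har96}, and Jia's $9/28$ \cite{Jia00}.
For $\beta=0$, Matom\"aki \cite{Mat09} proved that $1/3$ is admissible.

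Leung and Sachpazis \cite{LS26} reached and passed $1/3$ for arbitrary $\beta$
under the following two hypotheses.

\begin{definition}[Siegel zeros and finite type]
We say that there are \emph{infinitely many Siegel zeros} if there are primitive
real characters $\chi_j$ of conductors $D_j\to\infty$, and zeros
$\beta_j\in(0,1)$ of $L(s,\chi_j)$, with $(1-\beta_j)\log D_j\to0$.
An irrational $\alpha$ has \emph{finite type} if there is a $t$ such that
$\|n\alpha\|\geq n^{-t}$ for all large $n$.
\end{definition}

Our purpose is to give a short proof of their main theorem.

\begin{theorem}\label{thm:main}
Suppose that there are infinitely many Siegel zeros. For every irrational
$\alpha>0$ of finite type, every $\beta\in\R$ and every $\eps>0$, infinitely
many primes $p$ satisfy
\[
\|\alpha p+\beta\|\leq p^{-1/3+\eps}.
\]
\end{theorem}

The same set-up gives their second theorem. In \cite{LS26} it is stated under
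the stronger assumption $(1-\beta_j)(\log D_j)^7\to0$.

\begin{theorem}\label{thm:beyond}
Under the hypotheses of Theorem~\ref{thm:main}, infinitely many primes $p$
satisfy $\|\alpha p+\beta\|\leq p^{-1/3-\eta}$, provided that
\[
0<\eta<\eta_0:=\frac{\sqrt\ee-1}{3(1+2\sqrt\ee)}=0.0503\ldots.
\]
\end{theorem}

We compare our proof with two earlier routes. In \cite{LS26},
Theorem~\ref{thm:main} comes from an asymptotic formula, obtained by replacing
$\Lambda$ with a presieved $\chi*\log$ and estimating binary and ternary
exponential sums. Theorem~\ref{thm:beyond} is deduced there from Merikoski's
exceptional-character sieve \cite{Mer24}. We need neither the asymptotic formula
nor that sieve.

The second route opened when OpenAI \cite{OAI26} proved that Siegel zeros do not
exist, which makes both theorems vacuously true. Simplified proofs are given by
Kerr \cite{Ker26}, Guo \cite{Guo26} and Granville \cite{Gra26}, the last two
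building on work of Green, van Dijk and others. This route starts, as we do,
from the scarcity of primes with $\chi_j(p)=1$. In the short version
\cite[Section~4]{Gra26}, one then constructs an interpolation determinant over a
quadratic field, proves a zero estimate modulo an auxiliary prime, extracts a
high power of each inert prime, and compares with the size of the determinant.
Our proof of Theorem~\ref{thm:main} has no auxiliary construction: these steps
give way to a routine Type I estimate and the paragraph that forms
Section~\ref{sec:third}. It does quote the linear sieve, which the determinant
argument avoids. For Theorem~\ref{thm:beyond}, our proof is no shorter than that
argument, and we claim a simplification only of the route through
\cite{LS26,Mer24}.

Sections~\ref{sec:beyond}, \ref{sec:pointwise} and~\ref{sec:mean} concern
Theorem~\ref{thm:beyond} alone. Apart from Mertens' estimates, the divisor bound
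and basic facts on continued fractions, all quoted results are stated in
Section~\ref{sec:prelim}.

\medskip
\noindent\textit{Notation.}
We write $\|t\|$ for the distance from $t$ to $\Z$, and put
$e(t)=\ee^{2\pi it}$. The least prime factor of $n$ is $P^-(n)$, with
$P^-(1)=\infty$. The divisor function is $\tau$ and Euler's constant is
$\gamma_*$. We drop the index $j$, writing $\chi,D,\beta_\chi$ for
$\chi_j,D_j,\beta_j$. The symbol $o(1)$ refers to $j\to\infty$, and $j$ is always
large in terms of the fixed parameters. Implied constants may depend on those
parameters unless we say otherwise. A prime $p$ is \emph{split} if $\chi(p)=1$
and \emph{inert} if $\chi(p)=-1$.

\section{Landau--Siegel zeros: from almost primes to primes}

If $\chi(n)=-1$ and $n$ is a product of two primes, then one of them is split.
A Siegel zero makes split primes scarce, so among such $n$ a sieve that finds
integers with at most two prime factors must find primes. This link between
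exceptional characters and parity is well known; see \cite{FI22,Gra22}, and
compare Heath-Brown's work on the least prime in a progression \cite{HB90}.
To use it we need a suitable scale.

\begin{proposition}\label{prop:scale}
For each $j$ one can choose a convergent $a/q$ of $\alpha$ so that $x:=q^2$
satisfies $D=x^{o(1)}$ and, for every fixed $c>0$,
\begin{equation}\label{eq:scarce}
\sum_{\substack{x^c<p\leq x\\ \chi(p)=1}}\frac1p=o(1).
\end{equation}
\end{proposition}

Fix $\vartheta\in(0,1/2)$, put $\delta=x^{-\vartheta}$, and choose $b$ with
$\chi(b)=-1$. We sift the set
\[
\A:=\{x/2<n\leq x:\ n\equiv b\ (\mathrm{mod}\ D),\ \|\alpha n+\beta\|\leq\delta\}.
\]
Let $X:=2\delta x/\varphi(D)=x^{1-\vartheta+o(1)}$. For an interval
$I\subseteq(x/2,x]$, set
\[
S_d(z;I):=\#\{n\in\A\cap I:\ d\mid n,\ P^-(n)>z\},\qquad
S_d(z):=S_d(z;(x/2,x]).
\]
The next proposition says that the linear sieve applies to $\A$ with level of
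distribution almost $\delta x$. Here $F$ and $f$ are the usual sieve functions,
recalled in Lemma~\ref{lem:sieve}.

\begin{proposition}\label{prop:sieve}
Fix $0<c<1/2-\vartheta$. There are numbers $r(m)\geq0$ with
\begin{equation}\label{eq:level}
\sum_{m\leq\delta x^{1-c}}\tau(m)^2r(m)\ll Xx^{-c/2}
\end{equation}
such that, uniformly for $s\geq2$, $P^-(d)>z>D$ and intervals
$I\subseteq(x/2,x]$,
\begin{align}
S_d(z;I)&\leq(F(s)+o(1))\frac{|I|}x\cdot\frac X{\ee^{\gamma_*}d\log z}
+\sum_{k\leq z^s}r(dk),\label{eq:upper}\\
S_d(z;I)&\geq(f(s)-o(1))\frac{|I|}x\cdot\frac X{\ee^{\gamma_*}d\log z}
-\sum_{k\leq z^s}r(dk).\label{eq:lower}
\end{align}
\end{proposition}

\section{Proof of Theorem \ref{thm:main}: at one-third}\label{sec:third}

We may suppose that $\eps<1/3$. Take $\vartheta=1/3-\eps$ and $c=\eps/2$, so that
\eqref{eq:level} covers all $m\leq x^{2/3+\eps/2}$. Since $f(2+3\eps/2)>0$, the
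lower bound \eqref{eq:lower} gives
\[
S_1(x^{1/3})\gg\frac X{\log x}.
\]
Each $n$ counted here is a prime or a product of two primes. In the second case,
$\chi(n)=-1$ forces one of the two to be split, and this prime lies in
$(x^{1/3},x^{2/3})$. By \eqref{eq:upper} with $s=2$, followed by \eqref{eq:level}
and \eqref{eq:scarce}, the number of such products is at most
\[
\sum_{\substack{x^{1/3}<p<x^{2/3}\\ \chi(p)=1}}S_p(x^{\eps/4})
\ll\frac X{\log x}\sum_{\substack{x^{1/3}<p<x^{2/3}\\ \chi(p)=1}}\frac1p
+Xx^{-\eps/4}
=o\Big(\frac X{\log x}\Big).
\]
So for every large $j$ the set $\A$ contains a prime $p$. It satisfies $p>x/2$ and
$\|\alpha p+\beta\|\leq x^{-1/3+\eps}\leq p^{-1/3+\eps}$. As $x\to\infty$, the
theorem follows.\qed

\section{Proof of Theorem \ref{thm:beyond}: beyond one-third}\label{sec:beyond}

The level of distribution is now below $x^{2/3}$, so we sift less far and use a
weight. Fix $\gamma\in(\eta,\eta_0)$ and put
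\[
\vartheta=\frac13+\eta,\qquad c=\frac{\gamma-\eta}2,\qquad
Q=x^{2/3-\gamma},\qquad w=\frac{Q^2}x=x^{1/3-2\gamma}.
\]
Then $Q>\sqrt x$, and \eqref{eq:level} covers all $m\leq Qx^c$. Define
\begin{equation}\label{eq:W}
W(n):=\sum_{\substack{d\mid n\\ d^2<n}}\mu(d)\log\frac n{d^2}
-2\sum_{\substack{p\mid n\\ p\leq w}}\log p
\sum_{\substack{d\mid n/p\\ d^2<n/p}}\mu(d).
\end{equation}
For $n\leq x$, the divisors $d$ in the first sum and $pd$ in the second are at
most $\sqrt{wx}=Q$. The first sum models the function $\chi*\log$ used by
Friedlander and Iwaniec \cite{FI03}. The division at $w$, and the constant
$\kappa$ below, come from Merikoski's sieve \cite{Mer24}.

Call $n\in\A$ \emph{regular} if none of its divisors up to $Q$ is a split prime
or the square of a prime.

\begin{proposition}\label{prop:pointwise}
Every regular $n\in\A$ satisfies
\[
W(n)\leq\Lambda(n)
+2\sum_{\substack{p\mid n,\ w<p<x/Q\\ P^-(n/p)>\sqrt Q}}\log p.
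\]
\end{proposition}

\begin{proposition}\label{prop:mean}
Fix $u\geq2/c$ and let $z=x^{1/u}$. Then, with an implied constant independent
of $u$,
\[
\sum_{\substack{n\in\A\\ P^-(n)>z}}W(n)=X\{1+O(u^3\ee^{-cu})\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Since $\gamma<\eta_0$, we have
\[
\kappa:=1-2\log\frac{1+3\gamma}{1-6\gamma}>0.
\]
Fix $u$ so large that the sum in Proposition~\ref{prop:mean} is at least
$(1-\kappa/2)X$. Each $n$ in that sum has at most $2^u$ divisors, so
$W(n)\ll\log x$. To count the irregular ones, sum \eqref{eq:upper}, with $s=cu$,
over the split primes and prime squares $d\leq Q$ with $P^-(d)>z$. Their number is
\[
\ll\frac X{\log x}\Bigg(\sum_{\substack{z<p\leq Q\\ \chi(p)=1}}\frac1p
+\sum_{p>z}\frac1{p^2}\Bigg)+Xx^{-c/2}=o\Big(\frac X{\log x}\Big),
\]
so they contribute $o(X)$.

As $\gamma<1/15$, we have $w^3>Q$, and so $p>\sqrt{Q/p}$ whenever $p>w$.
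Proposition~\ref{prop:pointwise} therefore gives
\[
\Big(1-\frac\kappa2-o(1)\Big)X\leq\sum_{n\in\A}\Lambda(n)
+2\sum_{w<p<x/Q}S_p\big(\sqrt{Q/p}\big)\log p.
\]
Here $\sqrt{Q/p}>\sqrt w>D$. By \eqref{eq:upper} with $F(2)=\ee^{\gamma_*}$,
\eqref{eq:level} and Mertens' estimate, the last term is at most
\[
(2+o(1))X\sum_{w<p<x/Q}\frac{\log p}{p\log(Q/p)}
=(2+o(1))X\int_{1/3-2\gamma}^{1/3+\gamma}\frac{dv}{2/3-\gamma-v}
=(1-\kappa+o(1))X.
\]
Hence $\sum_{n\in\A}\Lambda(n)\gg X=x^{2/3-\eta+o(1)}$. Higher prime powers
account for at most $x^{1/2+o(1)}$ of this. So for every large $j$ the set $\A$
contains a prime $p>x/2$, and
$\|\alpha p+\beta\|\leq x^{-1/3-\eta}\leq p^{-1/3-\eta}$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We quote five textbook results. All implied constants in this section are
absolute. The last lemma is needed only for Theorem~\ref{thm:beyond}.

\begin{lemma}[Logarithmic derivatives]\label{lem:logder}
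If $\chi$ is a primitive real character of conductor $D\geq3$ and
$L(\beta_\chi,\chi)=0$ with $\beta_\chi\in(0,1)$, then for $1<\sigma\leq2$,
\[
-\frac{\zeta'}\zeta(\sigma)\leq\frac1{\sigma-1}+O(1),\qquad
-\frac{L'}L(\sigma,\chi)\leq-\frac1{\sigma-\beta_\chi}+O(\log D).
\]
\end{lemma}
\begin{proof}See \cite[Chapters~13 and~14]{Dav}.\end{proof}

\begin{lemma}[Erd\H os--Tur\'an inequality]\label{lem:ET}
For real $t_1,\dots,t_N$, an integer $K\geq1$ and $0<\delta<1/2$,
\[
\#\{n\leq N:\|t_n\|\leq\delta\}-2\delta N
\ll\frac NK+\sum_{h\leq K}\frac1h\Big|\sum_{n\leq N}e(ht_n)\Big|.
\]
\end{lemma}
\begin{proof}See \cite[Chapter~1, Corollary~1.1]{Mon94}.\end{proof}

\begin{lemma}[Vinogradov's estimate]\label{lem:vin}
If $(a,q)=1$, $|\alpha-a/q|\leq q^{-2}$ and $1\leq M\leq Y$, then
\[
\sum_{\ell\leq M}\min\Big\{\frac Y\ell,\frac1{\|\ell\alpha\|}\Big\}
\ll\Big(M+q+\frac Yq\Big)\log(2qM).
\]
\end{lemma}
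\begin{proof}See \cite[Lemma~2.2]{Vau97}.\end{proof}

\begin{lemma}[Linear sieve]\label{lem:sieve}
Let $\mathcal B$ be a finite set of positive integers, let $Y\geq0$, and let $g$
be multiplicative with $0\leq g(p)\leq1/p$. For $z,s\geq2$, put
\[
V=\prod_{p\leq z}(1-g(p)),\qquad
R=\sum_{\substack{k\leq z^s\\ k\mid\prod_{p\leq z}p}}
\big|\#\{n\in\mathcal B:k\mid n\}-g(k)Y\big|.
\]
Then, for some $E\ll(\log z)^{-1/6}$,
\[
(f(s)-E)YV-R\leq\#\{n\in\mathcal B:P^-(n)>z\}\leq(F(s)+E)YV+R.
\]
The functions $F$ and $f$ depend only on $s$, and both are $1+O(\ee^{-s})$.
Moreover, $F(2)=\ee^{\gamma_*}$ and $f(s)>0$ for $s>2$.
\end{lemma}
\begin{proof}
See \cite[Theorem~11.13 and Section~12.1]{FI10}. The dimension condition there
holds with an absolute constant, by Mertens' theorem and $g(p)\leq1/p$.
\end{proof}

\begin{lemma}[Smooth and rough numbers]\label{lem:smooth}
For $v\geq1$ and $z\geq2$, let $\Psi(v,z)$ count the $n\leq v$ with no prime factor
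above $z$. Then
\[
\Psi(v,z)\ll v^{1-1/(2\log z)},\qquad
\#\{n\leq v:P^-(n)>z\}\ll1+\frac v{\log z}.
\]
\end{lemma}
\begin{proof}
For $v\geq z$, see \cite[Theorem~III.5.1 and Chapter~III.6]{Ten15}. For $v<z$,
both bounds are trivial.
\end{proof}

\section{Proof of Proposition \ref{prop:scale}: Choice of scale}

Write $1-\beta_\chi=1/(\xi\log D)$, so that $\xi\to\infty$. Much as in
\cite[Section~5]{LS26}, let $q$ be the least convergent denominator above
$D^{\sqrt\xi}$. The preceding denominator $q'$ satisfies
$(q')^{-t}\leq\|q'\alpha\|<1/q$, so $q<D^{t\sqrt\xi}$. Thus
$\log x\asymp\sqrt\xi\log D$, and $D=x^{o(1)}$.

The remaining step is standard (compare \cite[Lemma~1]{Ker26}). Add the two
inequalities of Lemma~\ref{lem:logder} at $\sigma=1+1/\log x$. Since
$1+\chi(n)\geq0$, we get
\[
\sum_{\substack{p\leq x\\ \chi(p)=1}}\frac{\log p}p
\ll\sum_{n\geq1}\frac{(1+\chi(n))\Lambda(n)}{n^\sigma}
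\leq(1-\beta_\chi)(\log x)^2+O(\log D)\ll\log D.
\]
Dividing by $c\log x$ gives \eqref{eq:scarce}.\qed

\section{Proof of Proposition \ref{prop:sieve}: Type I information}

This is the classical Type I argument of \cite{Vau77,Har83}. Put
$g(m)=\ind_{(m,D)=1}/m$ and
\[
r(m):=\sup_I\Big|\#\{n\in\A\cap I:m\mid n\}-g(m)\frac{2\delta|I|}D\Big|,
\]
where $I$ runs over the subintervals of $(x/2,x]$. Let $L=\delta x^{1-c}$, so that
$\sqrt x\leq L\leq x$, and let $m\leq L$. If $(m,D)>1$, then $r(m)=0$. Otherwise
the multiples of $m$ in $I$ that are congruent to $b$ modulo $D$ form a
progression of difference $mD$. It has $|I|/(mD)+O(1)$ terms, and at most $x/m$.
Lemma~\ref{lem:ET} with $K=x$ and the bound for a geometric sum give
\[
r(m)\ll1+\sum_{h\leq x}\frac1h\min\Big\{\frac xm,\frac1{\|hmD\alpha\|}\Big\}.
\]
Sum over $m\leq L$ and group the terms by $\ell=hmD$, each value of which occurs
at most $x^{o(1)}$ times. By Lemma~\ref{lem:vin} and $q=\sqrt x$, a dyadic range
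$H\leq h<2H$ contributes at most
\[
\frac{x^{o(1)}}H\sum_{\ell\leq2HDL}
\min\Big\{\frac{2HDx}\ell,\frac1{\|\ell\alpha\|}\Big\}
\leq x^{o(1)}\Big(DL+q+\frac{Dx}q\Big)\leq Lx^{o(1)}.
\]
Hence $\sum_{m\leq L}r(m)\leq Xx^{-c+o(1)}$, and the divisor bound gives
\eqref{eq:level}.

Now apply Lemma~\ref{lem:sieve} to $\mathcal B=\{n\in\A\cap I:d\mid n\}$ with
$Y=2\delta|I|/(dD)$. As $P^-(d)>z>D$, the integer $d$ is coprime to $D$ and to
every $k$ that occurs in $R$. So $R\leq\sum_{k\leq z^s}r(dk)$. Finally, Mertens'
theorem gives $V=(1+o(1))D/(\varphi(D)\ee^{\gamma_*}\log z)$, and we obtain
\eqref{eq:upper} and \eqref{eq:lower}.\qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Proposition \ref{prop:pointwise}: Pointwise bound for $W$}
\label{sec:pointwise}

Let $\lambda=\ind*\chi$. Since $n$ is regular and coprime to $D$, we have
$\mu(d)=\chi(d)$ for every divisor $d\leq Q$ of $n$. We may therefore replace
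$\mu$ by $\chi$ in \eqref{eq:W}.

Suppose that $k\mid n$, $k>1$ and $\lambda(k)\neq0$. Inert primes divide $k$ to
even powers, so $k$ is a product of split primes and squares of inert primes. By
regularity each of these factors exceeds $Q>\sqrt x$, so there is only one:
\begin{equation}\label{eq:k}
k>Q,\quad\text{and $k$ is a split prime or the square of an inert prime.}
\end{equation}

As $\chi(n)=-1$, the integer $n$ is not a square, and $\chi(n/d)=-\chi(d)$ for
$d\mid n$. Pairing $d$ with $n/d$ shows that
\[
\sum_{\substack{d\mid n\\ d^2<n}}\chi(d)\log\frac n{d^2}
=(\chi*\log)(n)=\sum_{k\ell=n}\lambda(k)\Lambda(\ell).
\]
If $p\mid n$ and $p\leq w$, then $p$ is inert, so $k=n/p>1$ has $\chi(k)=1$. The
same pairing gives
\[
2\sum_{\substack{d\mid k\\ d^2<k}}\chi(d)\geq\lambda(k).
\]
Indeed, equality holds unless $k$ is a square. In that case $\lambda(k)\geq1$, so
by \eqref{eq:k} the unpaired term $\chi(\sqrt k)$ equals $-1$. Every prime power
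$\ell\leq Q$ dividing $n$ is a prime, and hence
\[
W(n)\leq\sum_{\substack{k\ell=n\\ \ell>w}}\lambda(k)\Lambda(\ell).
\]
The term $k=1$ is $\Lambda(n)$. In any other non-zero term, \eqref{eq:k} shows
that $\lambda(k)\leq2$, that $P^-(k)>\sqrt Q$, and that $\ell<x/Q<Q$, so $\ell$ is
prime.\qed

\section{Proof of Proposition \ref{prop:mean}: Mean value of $W$}\label{sec:mean}

In this section implied constants are independent of $u$. Let
$h:(x/2,x]\to[0,\log x]$ be non-decreasing, and let $P^-(m)>z$. Apply
\eqref{eq:upper} and \eqref{eq:lower} with $s=cu$ to the intervals
$\{t:h(t)>v\}$, and integrate over $0\leq v\leq\log x$. Since $F(s)$ and $f(s)$ are
$1+O(\ee^{-s})$, this gives
\[
\sum_{\substack{n\in\A,\ m\mid n\\ P^-(n)>z}}h(n)
=\frac X{\ee^{\gamma_*}mx\log z}\int_{x/2}^xh(t)\,dt
+O\Bigg(\frac{Xu\ee^{-cu}}m+\log x\sum_{k\leq x^c}r(mk)\Bigg).
\]
For the first sum in \eqref{eq:W}, take $m=d$ and $h(t)=\max\{0,\log(t/d^2)\}$.
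For the second, take $m=pd$ and $h(t)=\ind_{t>pd^2}\log p$. In both cases
$m\leq Q$, so \eqref{eq:level} bounds the total of the remainders by
$O(Xx^{-c/2}\log x)$. The total of $1/m$ is $O(u^2)$, because
$\prod_{z<p\leq x}(1-1/p)^{-1}\ll u$. Writing
\[
M(v):=\sum_{\substack{d\leq v\\ P^-(d)>z}}\frac{\mu(d)}d,
\]
we find that the sum in the proposition equals
\begin{equation}\label{eq:main}
\frac{2X}{\ee^{\gamma_*}x\log z}\int_{x/2}^x
\Bigg\{\int_1^{\sqrt t}M(v)\frac{dv}v
-\sum_{z<p\leq w}\frac{\log p}pM\big(\sqrt{t/p}\big)\Bigg\}dt
+O(Xu^3\ee^{-cu}).
\end{equation}

By inclusion--exclusion and Lemma~\ref{lem:smooth},
\[
\Psi(v,z)=\sum_{P^-(d)>z}\mu(d)\Big\lfloor\frac vd\Big\rfloor
=vM(v)+O\Big(1+\frac v{\log z}\Big).
\]
Also, by Mertens' theorem,
\[
\int_1^\infty\Psi(v,z)\frac{dv}{v^2}=\prod_{p\leq z}\Big(1-\frac1p\Big)^{-1}
=(\ee^{\gamma_*}+o(1))\log z.
\]
For $x^{1/4}\leq T\leq x$, the bound for $\Psi$ in Lemma~\ref{lem:smooth} now yields
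\[
M(T)\ll\ee^{-u/8},\qquad
\int_1^TM(v)\frac{dv}v=\{\ee^{\gamma_*}+O(\ee^{-u/8})\}\log z.
\]
Both $\sqrt t$ and $\sqrt{t/p}$ lie in this range. So the expression in braces in
\eqref{eq:main} is $\{\ee^{\gamma_*}+O(u\ee^{-u/8})\}\log z$. Since $c<1/8$, the
proposition follows.\qed

\end{document}
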